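# A short proof of exponential decay for the matrix spin drift-diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzinger and Jüngel proved that solutions of a matrix drift-diffusion-Poisson model for spin-polarized electrons converge exponentially to a steady state, provided the boundary data are near equilibrium and the relaxation time is small. Their proof rests on time-uniform upper and positive lower bounds for the densities, the latter obtained by De Giorgi–Moser iteration. We give a short proof that uses no pointwise information on the evolving densities except their sign. It is based on an elementary inequality: the free-energy dissipation controls the squared $L^2$ distance to the steady state, with a constant independent of the densities. The proof also removes the restriction on the relaxation time and gives a rate independent of the initial data.

## 1. The problem and the result

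### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{1,1}$ domain, and let $\lambda,\gamma,D,\tau>0$ and $0\le p<1$. For a constant unit vector $\vec\mu\in\mathbb R^3$, put $S=\vec\mu\cdot\vec\sigma$ and $P=I+pS$, where $\vec\sigma$ is the vector of Pauli matrices. The Hermitian $2\times2$ density matrix $N$ and the potential $V$ solve

$$
\begin{aligned}
&\partial_tN-D\operatorname{div}\big(P^{-1/2}(\nabla N+N\nabla V)P^{-1/2}\big)+\mathrm i\gamma[N,S]=\frac1\tau\Big(\frac12\operatorname{tr}(N)I-N\Big),\\
&-\lambda^2\Delta V=\operatorname{tr}N-g\ \text{ in }\Omega,\qquad N=\tfrac12n_DI,\quad V=V_D\ \text{ on }\partial\Omega .
\end{aligned}\tag{1}
$$

Throughout, $g\in L^\infty(\Omega)$, $n_D,V_D\in W^{2,q_0}(\Omega)$ with $3<q_0<\infty$, and $n_D>0$ on $\partial\Omega$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, using the Frobenius norm on matrices.

As observed in [11], the system can be diagonalized. The matrix $S$ is Hermitian with eigenvalues $\pm1$, so after a constant unitary change of basis,

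$$
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N=\begin{pmatrix}n_+&z\\ \bar z&n_-\end{pmatrix}.
$$

With $D_\pm=D/(1\pm p)$ and $D_\perp=D/\sqrt{1-p^2}$, the entries of (1) read

$$
\partial_tn_\pm=D_\pm\operatorname{div}(\nabla n_\pm+n_\pm\nabla V)\mp\frac{n_+-n_-}{2\tau},\qquad -\lambda^2\Delta V=n_++n_--g,\tag{2}
$$

$$
\partial_tz=D_\perp\operatorname{div}(\nabla z+z\nabla V)+(2\mathrm i\gamma-\tau^{-1})z.\tag{3}
$$

In the notation $N=\frac12n_0I+\vec n\cdot\vec\sigma$ of [10], we have $n_\pm=\frac12n_0\pm\vec n\cdot\vec\mu$ and $|z|=|\vec n_\perp|$.

A *solution* is a weak solution of (1) with

$$
N-\tfrac12n_DI\in L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})\quad\text{for all }T>0.
$$

In particular, $N\in C([0,\infty);L^2)$. A *steady state* is a weak solution $(n_\infty,V_\infty)\in(H^1\cap L^\infty)^2$, with $\inf n_\infty>0$, of

$$
\operatorname{div}(\nabla n_\infty+n_\infty\nabla V_\infty)=0,\qquad-\lambda^2\Delta V_\infty=n_\infty-g,\qquad (n_\infty,V_\infty)|_{\partial\Omega}=(n_D,V_D).\tag{4}
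$$

Solutions exist when $N(0)\in L^2$ and $0\le n_\pm(0)\in L^\infty$ [11, Theorem 1]. Steady states exist by [14, Theorem 3.2.1]. As in [10], the question is their long-time behavior. We take no estimates from these existence theorems.

### 1.2 Previous results

The best result known to me is the following.

**Theorem A** (Holzinger–Jüngel [10, Theorem 1]). *Assume also that $g\ge0$, that $n_D\ge m_*>0$ on $\partial\Omega$, and that $m_*/2\le n_\pm(0)\in L^\infty(\Omega)$. Put $\phi_D=\log n_D+V_D$. If $\|\phi_D\|_{W^{2,q_0}}$ is sufficiently small, there are $C_0,\kappa>0$ such that*

$$
\|n_\pm(t)-\tfrac12n_\infty\|+\|V(t)-V_\infty\|_{H^1}\le C_0e^{-\kappa t},\qquad t>0.
$$

*If moreover $\tau$ is sufficiently small, there are $C_0^*,\kappa^*>0$ such that $\|N(t)-\frac12n_\infty I\|\le C_0^*e^{-\kappa^*t}$. The prefactors depend on the initial relative free energy $H(0)$.*

Earlier, Glitzky [8] proved exponential decay for a two-component spin model with equilibrium boundary data. Zamponi [15] treated a matrix model with velocity saturation and small equilibrium density. For spinless systems, see [2, 6], and for Nernst–Planck systems with weak currents, see [4, 13].

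The proof in [10] follows Gajewski and Gröger [6]. Its main work is to show that $0<m\le n_\pm\le M$ uniformly in time. This takes two truncation arguments, a hierarchy of $L^q$ estimates for $\log n_\pm$, and a De Giorgi–Moser iteration [10, Lemmas 3, 4, 11]. The resulting rate and smallness threshold depend on $m$ and $M$, and hence on the initial data.

I know of no other proof of Theorem A. Recent work on related systems with charges of both signs also goes through time-uniform pointwise bounds, on the densities in [12] and on the potential in [1].

### 1.3 What is new

**Theorem 1.** *For every $K>0$ there are $\delta,\kappa,C>0$, depending only on $\Omega,\lambda,D,p,K$, with the following property. Let $\phi_D\in H^1(\Omega)$ have trace $\log n_D+V_D$, and suppose that*

$$
|g|\le K\ \text{in }\Omega,\qquad |V_D|,|\phi_D|\le K\ \text{on }\partial\Omega,\qquad\|\nabla\phi_D\|\le\delta.\tag{5}
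$$

*Take any $\tau,\gamma>0$, any steady state, and any solution with $n_\pm(0)\ge0$. Put $\rho_\pm=n_\pm-\frac12n_\infty$ and $\rho=(\rho_+,\rho_-)$. Then, for all $t\ge0$,*

$$
\|\rho(t)\|+\|V(t)-V_\infty\|_{H^1}\le C\|\rho(0)\|\,e^{-\kappa t},\tag{6}
$$

$$
\|z(t)\|\le Ce^{C\|\rho(0)\|^2}\|z(0)\|\,e^{-(\kappa+1/\tau)t}.\tag{7}
$$

**Theorem 1 implies Theorem A.** Choose $C_S$ such that $\|f\|_\infty+\|\nabla f\|\le C_S\|f\|_{W^{2,q_0}}$, and take $K=\max\{\|g\|_\infty,\|V_D\|_\infty,C_S\}$. Then $\|\phi_D\|_{W^{2,q_0}}\le\min\{1,\delta/C_S\}$ implies (5). Since

$$
\|N-\tfrac12n_\infty I\|^2=\|\rho\|^2+2\|z\|^2,
$$

both assertions of Theorem A follow, for every $\tau$.

It remains to express the prefactors through the free energy of [10],

$$
H=\sum_\pm\int_\Omega\Big(n_\pm\log\frac{2n_\pm}{n_\infty}-n_\pm+\frac{n_\infty}2\Big)+\frac{\lambda^2}2\|\nabla(V-V_\infty)\|^2 .
$$

If $M$ bounds $n_\pm(0)$ and $n_\infty/2$, Taylor's formula gives $\|\rho(0)\|^2\le2MH(0)$. So the prefactors depend on the initial data only through $H(0)$, $M$ and $\|\vec n_\perp(0)\|$, as they do in the proof in [10].

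The main contribution is the proof. It needs no upper bound for $n_\pm$, no positive lower bound even on finite time intervals, and no iteration. These are replaced by Lemma 3, which is proved by expanding a square and which I have not seen elsewhere. The statement also improves in four ways:

- The relaxation time $\tau$ is arbitrary.
- The rate $\kappa$ and the threshold $\delta$ are independent of the initial data.
- The initial densities may vanish or be unbounded, and $g$ may change sign.
- Only the $L^2$ norm of $\nabla\phi_D$ has to be small.

**Ideas taken from elsewhere.** The free-energy method is that of [6, 10]. Comparison with the Boltzmann density of the instantaneous potential is a known device; see [5] and [1, Lemma 3.2]. The substitution in Lemma 3 is the classical ground-state transform, combined with a bounded perturbation of the weight as in Holley–Stroock [9]. The cancellation (15) is the usual one for entropies relative to a steady state that carries a current [3, Section 2]. Shifting the argument of the logarithm is a standard regularization, used for example in [12]; here the shift stays fixed.

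## 2. Preliminaries

From now on, $c$ and $C$, with or without subscripts, denote positive constants depending only on $\Omega,\lambda,D,p,K$. Integrals are over $\Omega$ unless indicated otherwise.

We use the Poincaré and Sobolev inequalities, the weak maximum principle, and the following linear theory [7, Theorem 9.15 and Lemma 9.17]. Let $1<q<\infty$, $b\in L^\infty$, $f\in L^q$ and $v_D\in W^{2,q}$. Then $\Delta v+b\cdot\nabla v=f$ has a unique solution $v\in W^{2,q}$ with boundary values $v_D$. For $v_D=0$, the solution operator is bounded from $L^q$ to $W^{2,q}$.

Let $G=(-\lambda^2\Delta)^{-1}$ with zero boundary values. Since $W^{2,6}\subset W^{1,\infty}$,

$$
f\ge0\ \Rightarrow\ Gf\ge0,\qquad\|Gf\|_{H^1}\le C\|f\|,\qquad\|Gf\|_{W^{1,\infty}}\le C\|f\|_{L^6}.\tag{8}
$$

Integration by parts and density give

$$
2\int f\,\nabla f\cdot\nabla U=-\int f^2\Delta U\qquad\text{for }f\in H_0^1,\ U\in W^{2,q},\ q>3.\tag{9}
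$$

**Lemma 2** (steady state). *Assume (5) and put $\phi_\infty=\log n_\infty+V_\infty$. Then*

$$
|V_\infty|\le C,\qquad c\le n_\infty\le C,\qquad\|\nabla\phi_\infty\|\le C\delta,
$$

*with constants independent of $\delta$. Moreover, $n_\infty$ and $V_\infty$ are Lipschitz.*

*Proof.* The first equation in (4) says $\operatorname{div}(n_\infty\nabla\phi_\infty)=0$, so $|\phi_\infty|\le K$ by the maximum principle. The function $V_\infty-Gn_\infty+Gg$ is harmonic with boundary values $V_D$, so $|V_\infty-Gn_\infty|\le C$. Using (8), we obtain in turn

$$
V_\infty\ge-C,\qquad n_\infty=e^{\phi_\infty-V_\infty}\le C,\qquad V_\infty\le C,\qquad n_\infty\ge c.
$$

Testing $\operatorname{div}(n_\infty\nabla\phi_\infty)=0$ with $\phi_\infty-\phi_D$ now gives $\|\nabla\phi_\infty\|\le C\|\nabla\phi_D\|$.

By the linear theory, $V_\infty\in W^{2,q_0}\subset W^{1,\infty}$. The function $s=n_\infty e^{V_\infty}$ is the unique weak solution of $\operatorname{div}(e^{-V_\infty}\nabla s)=0$ with boundary values $n_De^{V_D}\in W^{2,q_0}$. The linear theory with $b=-\nabla V_\infty$ therefore gives $s\in W^{2,q_0}$. Hence $n_\infty$ is Lipschitz too. ∎

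The Lipschitz norms enter none of our constants. They only serve to justify the computations.

## 3. The key inequality

**Lemma 3.** *Let $w$ be measurable with $0<w_0\le w\le w_1$, where $w_0,w_1$ are constants. Let $u_\pm\in1+H^1_0(\Omega)$ with $\inf u_\pm>0$, and put*

$$
\psi=G\big(w(u_++u_--2)\big),\qquad\xi_\pm=\log u_\pm+\psi .
$$

*Then*

$$
\sum_\pm\|u_\pm-1\|^2\le \Lambda\sum_\pm\int u_\pm|\nabla\xi_\pm|^2,
$$

*where $\Lambda$ depends only on $\Omega,\lambda,w_0,w_1$, and not on any bounds for $u_\pm$.*

*Proof.* In this proof, constants depend only on $\Omega,\lambda,w_0,w_1$. Write

$$
\psi=U-B,\qquad U=G\big(w(u_++u_-)\big),\qquad B=G(2w).
$$

Both $U$ and $B$ lie in $W^{2,6}$. By (8), $U\ge0$ and $0\le B\le C$, so $\psi\ge-C$.

We first compare $u_\pm$ with $e^{-\psi}$. Fix a sign, drop it from the notation, and set

$$
y=e^{-U/2}\big(e^{\xi/2}-1\big)=e^{-B/2}\big(\sqrt u-e^{-\psi/2}\big)\in H_0^1 .
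$$

Then $2\nabla y+y\nabla U=e^{-B/2}\sqrt u\,\nabla\xi$. Use $B\ge0$, expand the square, discard $y^2|\nabla U|^2$, and apply (9) and the Poincaré inequality:

$$
\int u|\nabla\xi|^2\ \ge\ \int|2\nabla y+y\nabla U|^2\ \ge\ 4\|\nabla y\|^2+\frac2{\lambda^2}\int w(u_++u_-)\,y^2\ \ge\ c\int(1+u)\,y^2 .
$$

The difference $r=u-e^{-\psi}=e^{B/2}(\sqrt u+e^{-\psi/2})\,y$ satisfies $r^2\le C(1+u)y^2$. Therefore

$$
\|r_\pm\|^2\le C\int u_\pm|\nabla\xi_\pm|^2.\tag{10}
$$

Next we compare $e^{-\psi}$ with $1$. Since $(e^{-\psi}-1)\psi\le0$,

$$
\lambda^2\|\nabla\psi\|^2=\sum_\pm\int w(u_\pm-1)\psi\le\sum_\pm\int w\,r_\pm\psi .
$$

The Poincaré inequality gives $\|\psi\|\le C(\|r_+\|+\|r_-\|)$. Finally, because $\psi\ge-C$,

$$
|u_\pm-1|\le|r_\pm|+|e^{-\psi}-1|\le|r_\pm|+C|\psi|.
$$

The lemma now follows from (10). ∎

The cross term in the square has a good sign because all mobile charges repel each other. It supplies the factor $u$ needed to pass from $\sqrt u$ to $u$, so no upper bound is required.

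## 4. Proof of Theorem 1

Assume (5) with some $\delta\in(0,1]$, to be fixed in Step 4. The constants in Steps 1–3 do not depend on $\delta$. Put

$$
a=\tfrac12n_\infty,\qquad\psi=V-V_\infty=G(\rho_++\rho_-).
$$

For almost every $t$ we have $\rho_\pm\in H_0^1$, so (8) and the Sobolev inequality give

$$
\|\psi\|_{H^1}\le C\|\rho\|,\qquad\|\nabla\psi\|_\infty\le C\|\nabla\rho\|.\tag{11}
$$

In particular, $\|\nabla V\|_\infty\in L^2(0,T)$ for every $T$. Subtracting the stationary equation from (2) yields

$$
\partial_t\rho_\pm=D_\pm\operatorname{div}F_\pm\mp\frac{\rho_+-\rho_-}{2\tau},\qquad F_\pm=\nabla\rho_\pm+\rho_\pm\nabla V+a\nabla\psi.\tag{12}
$$

All differential inequalities below hold for almost every $t$, for locally absolutely continuous functions.

### Step 1. The sign of the densities

Nonnegativity is part of the existence theorem in [11]; we include the argument for completeness. Test (2) with $f_\pm=\min\{n_\pm,0\}$ and add. The spin-flip terms contribute $-\frac1{2\tau}\int(n_+-n_-)(f_+-f_-)\le0$. By Young's inequality,

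$$
\frac d{dt}\sum_\pm\|f_\pm\|^2\le C\|\nabla V\|_\infty^2\sum_\pm\|f_\pm\|^2.
$$

Since $f_\pm(0)=0$, Gronwall's lemma gives $n_\pm\ge0$.

### Step 2. The $L^2$ estimate

By (9) and $n_\pm\ge0$,

$$
\int\rho_\pm\nabla V\cdot\nabla\rho_\pm=\frac1{2\lambda^2}\int(n_++n_--g)\rho_\pm^2\ge-C\|\rho_\pm\|^2 .
$$

By (11), $\big|\int a\nabla\psi\cdot\nabla\rho_\pm\big|\le\frac12\|\nabla\rho_\pm\|^2+C\|\rho\|^2$. Test (12) with $\rho_\pm$, add, and discard the spin-flip contribution $-\frac1{2\tau}\|\rho_+-\rho_-\|^2$. We obtain

$$
\frac d{dt}\|\rho\|^2+c_1\|\nabla\rho\|^2\le C_1\|\rho\|^2.\tag{13}
$$

### Step 3. A shifted free energy

We add $\delta a$ to both $n_\pm$ and $a$, which leaves $\rho_\pm$ and $\psi$ unchanged. Thus, set

$$
w=(1+\delta)a,\qquad u_\pm=\frac{n_\pm+\delta a}{w}=1+\frac{\rho_\pm}w\ge\frac\delta2,\qquad\xi_\pm=\log u_\pm+\psi\in H^1_0,
$$

$$
H_\delta=\sum_\pm\int w\,(u_\pm\log u_\pm-u_\pm+1)+\frac{\lambda^2}2\|\nabla\psi\|^2 .
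$$

Here $c\le w\le C$ and $\psi=G(w(u_++u_--2))$, so Lemma 3 applies with a constant independent of $\delta$. Since $0\le u\log u-u+1\le(u-1)^2$,

$$
0\le H_\delta\le C\|\rho\|^2.\tag{14}
$$

The chain rule gives $H_\delta'=\sum_\pm\langle\partial_t\rho_\pm,\xi_\pm\rangle$. To justify it, mollify $\rho$ in time, which preserves $u_\pm\ge\delta/2$. On this range the logarithm is $C^1$ with bounded derivative, and $1/w$ is Lipschitz. Hence the corresponding $\xi_\pm$ converge in $L^2_{\rm loc}(0,\infty;H_0^1)$, and the time-integrated identity passes to the limit.

Now insert (12). The spin-flip terms contribute $-\frac1{2\tau}\int w(u_+-u_-)(\log u_+-\log u_-)\le0$, so

$$
H_\delta'\le-\sum_\pm D_\pm\int F_\pm\cdot\nabla\xi_\pm .
$$

We have $\nabla\rho_\pm+\rho_\pm\nabla V_\infty=w\nabla u_\pm+\rho_\pm\nabla\phi_\infty$ and $\rho_\pm+a=wu_\pm-\delta a$. Therefore

$$
F_\pm=wu_\pm\nabla\xi_\pm+\rho_\pm\nabla\phi_\infty-\delta a\nabla\psi .
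$$

The first term gives the dissipation. For the second, $\operatorname{div}(w\nabla\phi_\infty)=0$ and $u_\pm-1-\log u_\pm\in H^1_0$ imply

$$
\int\rho_\pm\nabla\phi_\infty\cdot\nabla\log u_\pm=\int w\nabla\phi_\infty\cdot\nabla(u_\pm-1-\log u_\pm)=0.\tag{15}
$$

Thus, by Lemma 2, (11) and the Poincaré inequality,

$$
\Big|\int\rho_\pm\nabla\phi_\infty\cdot\nabla\xi_\pm\Big|\le\|\rho_\pm\|\,\|\nabla\phi_\infty\|\,\|\nabla\psi\|_\infty\le C\delta\|\nabla\rho\|^2 .
$$

For the third term, Young's inequality and $\delta a\le wu_\pm$ give

$$
\Big|\int\delta a\nabla\psi\cdot\nabla\xi_\pm\Big|\le\frac12\int\delta a\big(|\nabla\xi_\pm|^2+|\nabla\psi|^2\big)\le\frac12\int wu_\pm|\nabla\xi_\pm|^2+C\delta\|\nabla\rho\|^2 .
$$

Altogether,

$$
H_\delta'+\frac12\sum_\pm D_\pm\int wu_\pm|\nabla\xi_\pm|^2\le C\delta\|\nabla\rho\|^2 .
$$

By Lemma 3 and $\rho_\pm=w(u_\pm-1)$, this yields

$$
H_\delta'+c_2\|\rho\|^2\le C_2\,\delta\,\|\nabla\rho\|^2.\tag{16}
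$$

### Step 4. Adding the two estimates

Put $E=\|\rho\|^2+(C_1/c_2)H_\delta$ and fix $\delta=\min\{1,\,c_1c_2/(2C_1C_2)\}$. By (13), (16) and (14),

$$
E'+\frac{c_1}2\|\nabla\rho\|^2\le0,\qquad\|\rho\|^2\le E\le C\|\rho\|^2 .
$$

The Poincaré inequality gives $E'\le-2\kappa E$, with $\kappa>0$ depending only on $\Omega,\lambda,D,p,K$. Together with (11), this proves (6). Integrating in time also gives

$$
\int_0^\infty\|\nabla\rho\|^2\,dt\le C\|\rho(0)\|^2.\tag{17}
$$

### Step 5. The off-diagonal entry

Let $\zeta=e^{V_\infty}z$ and $Y=\int e^{V_\infty}|z|^2=\int e^{-V_\infty}|\zeta|^2$. By Lemma 2, $c\|z\|^2\le Y\le C\|z\|^2$. Moreover,

$$
\nabla z+z\nabla V=e^{-V_\infty}(\nabla\zeta+\zeta\nabla\psi).
$$

Test (3) with $\bar\zeta$ and take real parts, which removes the term containing $\gamma$. Young's inequality, the Poincaré inequality and (11) give

$$
\frac12Y'+\frac Y\tau\le-\frac{D_\perp}2\int e^{-V_\infty}|\nabla\zeta|^2+\frac{D_\perp}2\|\nabla\psi\|_\infty^2\,Y\le\big(-c+C\|\nabla\rho\|^2\big)Y .
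$$

Gronwall's lemma and (17) now give (7), after decreasing $\kappa$ if necessary. This proves Theorem 1, and with it Theorem A. ∎
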